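\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\begin{document}

\title{Isomorphisms of Down-up Algebras via $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Carvalho and I. Musson determined when two Noetherian down-up algebras
are isomorphic. We give a short proof of their theorem, in which the
parameters are read off from two explicit representations by $2\times 2$
matrices. It works over every field. We also give a direct proof of their
semisimplicity criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $\al,\be,\gam\in K$. The down-up algebra
$A=A(\al,\be,\gam)$ of G. Benkart and T. Roby \cite{BR} is the $K$-algebra
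presented by generators $d,u$ and relations
\begin{align}
d^2u&=\al dud+\be ud^2+\gam d,\tag{R1}\\
du^2&=\al udu+\be u^2d+\gam u.\tag{R2}
\end{align}
It is Noetherian precisely when $\be\neq0$ \cite{KMP}.

Benkart and Roby sorted these algebras into four types (a)--(d), and asked
for a classification up to isomorphism. In the Noetherian case the answer
is due to Carvalho and Musson \cite[Theorem 4.5]{CM}: every isomorphism
class is accounted for by rescaling and interchanging $d$ and $u$. They
take $K$ algebraically closed, and of characteristic zero in type (d).
The case $\be=0$ is treated in \cite{CS}.

The proof in \cite{CM} uses a reduction to graded isomorphisms in types
(a) and (b), and a classification of certain bimodules in type (c). Type
(d) splits into further cases. It draws on an embedding in a skew group
ring, on completely prime ideals, on the classification of finite
dimensional simple modules and on the computation of the centre.

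In section 2 we prove the theorem with none of these tools. There are
just two cases. If $\al+\be=1$, a leading term argument shows that
isomorphisms preserve a certain normal element up to a scalar, and one
two-dimensional module then determines $\be$ up to inversion. If
$\al+\be\neq1$, we evaluate a single identity on upper triangular
matrices. Only the Poincar\'e--Birkhoff--Witt theorem and basic facts
about Ore extensions and affine varieties are assumed. Roots of unity
need almost no separate attention and the characteristic plays no part.
In particular type (d) is covered in positive characteristic, a case for
which we know no earlier reference.

Section 3, which is not needed for the isomorphism theorem, contains a
short proof of the semisimplicity criterion \cite[Theorem 5.4]{CM}. The
sources of the ideas we use are discussed in section 4.

We assume throughout that $\be\neq0$, and put $\eta=-\be$ and
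$f(t)=t^2-\al t-\be$. A prime marks the corresponding objects for a second
algebra $A'=A(\al',\be',\gam')$.

\subsection{}\label{ore}
Suppose that $\al+\be=1$, so that $\al=1+\eta$. In terms of $k=du-ud$ the
relations become
\[
dk-\eta kd=\gam d,\qquad ku-\eta uk=\gam u .
\]
If $\eta=1$, these present $A$ as the enveloping algebra of a
three-dimensional Lie algebra with basis $d,u,k$. If $\eta\neq1$, put
$e=\gam/(\eta-1)$ and $w=k+e$. Then $A$ is presented by $w,u,d$ and
\begin{equation}\label{w}
dw=\eta wd,\qquad wu=\eta uw,\qquad du-ud=w-e .
\end{equation}
Let $\nu$ be the automorphism of $A$ with $\nu(d)=\eta d$ and
$\nu(u)=\eta^{-1}u$. The following facts are well known.

\begin{lem}
Assume that $\al+\be=1$ and $\eta\neq1$.
\begin{itemize}
\item[i)] $A$ is a domain with basis $\{u^iw^jd^l\}$, and $ab=1$ in $A$
only if $a\in K^*$.
\item[ii)] $aw=w\nu(a)$ for all $a\in A$. The factor ring $A/wA$ is the
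first Weyl algebra or a polynomial ring in two variables.
\end{itemize}
\end{lem}

\begin{proof}
Let $B$ be the quantum plane generated by $w,u$ with $wu=\eta uw$. It has
an automorphism $\sigma$ with $\sigma(w)=\eta w$, $\sigma(u)=u$. Setting
$\delta(w)=0$, $\delta(u)=w-e$ defines a $\sigma$-derivation, since it
sends both $wu$ and $\eta uw$ to $\eta w(w-e)$. By \eqref{w},
$A=B[d;\sigma,\delta]$. Thus $A$ is an iterated Ore extension of $K$, and
i) follows by considering degrees. Part ii) is read off from \eqref{w}.
\end{proof}

\section{The Isomorphism Problem}

\subsection{}\label{obvious}
Replacing $u$ by $\lambda u$ with $\lambda\in K^*$, or interchanging $d$
and $u$, gives isomorphisms
\[
A(\al,\be,\gam)\cong A(\al,\be,\lambda\gam),\qquad
A(\al,\be,\gam)\cong A(-\al\be^{-1},\be^{-1},-\gam\be^{-1}).
\]
The second operation is an involution on the parameters, and it inverts
the roots of $f$.

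\subsection{}\label{types}
Let $K$ be algebraically closed. The homomorphisms $A\to K$, with
$d\mapsto a$ and $u\mapsto b$, are the points of the variety
\begin{equation}\label{points}
a\bigl((1-\al-\be)ab-\gam\bigr)=b\bigl((1-\al-\be)ab-\gam\bigr)=0 .
\end{equation}
There are four possibilities, which define the \emph{type} of $A$:
\begin{center}
\begin{tabular}{llll}
(a) & $\gam=0$,    & $\al+\be=1$:    & the plane;\\
(b) & $\gam=0$,    & $\al+\be\neq1$: & two intersecting lines;\\
(c) & $\gam\neq0$, & $\al+\be\neq1$: & a hyperbola and an isolated point;\\
(d) & $\gam\neq0$, & $\al+\be=1$:    & a single point.
\end{tabular}
\end{center}
An isomorphism of algebras induces an isomorphism of these varieties.
Dimension and connectedness tell the four apart, so isomorphic algebras
have the same type, as in \cite[Corollary 6.2]{BR}.

\subsection{}\label{main}
Here is the theorem of Carvalho and Musson, with the restrictions on the
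field removed.

\begin{thm}
Let $K$ be any field and $\be\be'\neq0$. The $K$-algebras
$A=A(\al,\be,\gam)$ and $A'=A(\al',\be',\gam')$ are isomorphic if and only
if
\begin{itemize}
\item[1)] $\gam$ and $\gam'$ are both zero or both nonzero, and
\item[2)] $(\al',\be')=(\al,\be)$ or $(\al',\be')=(-\al\be^{-1},\be^{-1})$.
\end{itemize}
\end{thm}

The conditions are sufficient by \ref{obvious}. For the converse fix an
isomorphism $\Psi:A\to A'$. Extending scalars, we may take $K$
algebraically closed. By \ref{types} the two algebras have the same type,
which gives 1). In proving 2) we are free to interchange $A$ with $A'$,
and also to interchange $d$ with $u$ in $A$ as in \ref{obvious}.

\subsection{}\label{kill}
Call an algebra $C\neq K$ \emph{classical} if it has an ascending
filtration $C_0\subseteq C_1\subseteq\cdots$ whose associated graded ring
is a commutative domain. Polynomial rings, the Weyl algebra and enveloping
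algebras of nonzero Lie algebras are classical.

\begin{lem}
Assume that $\al+\be=1$ and $\eta\neq1$. Then $w$ lies in the kernel of
every homomorphism from $A$ onto a classical algebra $C$.
\end{lem}

\begin{proof}
If $xy=\eta yx$ in $C$, comparison of leading terms shows that $x=0$ or
$y=0$. So if $w$ has nonzero image, then $d$ and $u$ both map to zero by
\eqref{w}. This forces $C=K$, a contradiction.
\end{proof}

\subsection{}\label{ad}
\textbf{Proof of Theorem \ref{main} for types (a) and (d).}

Here $\al=1+\eta$ and $\al'=1+\eta'$, so condition 2) says that
$\eta'=\eta^{\pm1}$. If $\eta\neq1=\eta'$, then $A'$ is classical by
\ref{ore}, and Lemma \ref{kill} gives $\Psi(w)=0$, which is absurd. By
symmetry we may therefore assume that $\eta\neq1\neq\eta'$. There is
nothing to prove if $\eta=\eta'=-1$, so by symmetry again we may assume
that $\eta'\neq-1$, that is, $\al'\neq0$.

Since $A'/w'A'$ is classical, Lemma \ref{kill} gives $\Psi(w)=w'a$ for
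some $a\in A'$. The same argument for $\Psi^{-1}$ gives $w'=\Psi(w)b$ for
some $b\in A'$. By Lemma \ref{ore} i) we get $ab=1$ and $a\in K^*$. Now
apply $\Psi$ to $dw=\eta wd$ and $uw=\eta^{-1}wu$, use Lemma \ref{ore} ii)
in $A'$, and cancel $w'$. The result is
\begin{equation}\label{eigen}
\nu'(\Psi(d))=\eta\,\Psi(d),\qquad \nu'(\Psi(u))=\eta^{-1}\Psi(u).
\end{equation}

Define $\rho:A'\to M_2(K)$ and $g\in GL_2(K)$ by
\[
\rho(d')=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\rho(u')=\begin{pmatrix}0&0\\-\gam'/\al'&0\end{pmatrix},\qquad
g=\begin{pmatrix}\eta'&0\\0&1\end{pmatrix}.
\]
The relations hold because $\rho(d')$ and $\rho(u')$ have square zero,
while $\al'\rho(d'u'd')=-\gam'\rho(d')$ and
$\al'\rho(u'd'u')=-\gam'\rho(u')$. Checking on generators, we see that
$\rho(\nu'(x))=g\rho(x)g^{-1}$ for all $x\in A'$.

The matrices $\rho\Psi(d)$ and $\rho\Psi(u)$ generate $\rho(A')\neq K$, so
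one of them is nonzero. By \eqref{eigen}, either $\eta$ or $\eta^{-1}$ is
an eigenvalue of conjugation by $g$ on $M_2(K)$. These eigenvalues are
$1$, $\eta'$ and $(\eta')^{-1}$. As $\eta\neq1$, we conclude that
$\eta'=\eta^{\pm1}$. \qed

\subsection{}\label{bc}
\textbf{Proof of Theorem \ref{main} for types (b) and (c).}

By symmetry we may assume that $f'$ has at least as many distinct roots as
$f$. Put $c=\gam/(1-\al-\be)$, and define $c'$ likewise. Consider the
homomorphism
\[
\Phi:A'\to K[v,v^{-1}],\qquad \Phi(d')=v,\quad \Phi(u')=c'v^{-1}.
\]
The Laurent polynomials $p=\Phi\Psi(d)$ and $q=\Phi\Psi(u)$ generate the
image of $\Phi$. They satisfy \eqref{points} and are not both zero, so
$pq=c$. If $c\neq0$, they are monomials of opposite degrees. These degrees
are $\pm1$, since the image contains $v$. If $c=0$, then $c'=0$ and the
image is $K[v]$. One of $p,q$ is then zero, and the other generates $K[v]$
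and so has degree one. In both cases, after interchanging $d$ and $u$ if
necessary,
\[
p=\lambda v+\mu\qquad\text{with }\lambda\in K^*,\ \mu\in K .
\]

Let $t$ be any root of $f'$. Then $t\neq0,1$, since $\be'\neq0$ and
$\al'+\be'\neq1$. Define $\pi:A'\to M_2(K[v,v^{-1}])$ by
\[
\pi(d')=\begin{pmatrix}tv&0\\0&v\end{pmatrix},\qquad
\pi(u')=\begin{pmatrix}c'(tv)^{-1}&1\\0&c'v^{-1}\end{pmatrix}.
\]
On the diagonal the relations hold because $\Phi$ is a homomorphism. In
the upper right corner, (R1) and (R2) read $v^2f'(t)=0$ and
$c't^{-1}f'(t)=0$. So $\pi$ is well defined. Its image is not commutative,
because $t\neq1$.

This image is generated by the upper triangular matrices $D=\pi\Psi(d)$
and $U=\pi\Psi(u)$. Hence $Z=DU-UD$ is nonzero and strictly upper
triangular. Taking the commutator of (R1) with $d$ gives
\[
D^2Z-\al DZD-\be ZD^2=0 .
\]
The diagonal entries of $D$ are $p(tv)$ and $p(v)$. Cancelling the nonzero
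entry of $Z$, we obtain
\[
p(tv)^2-\al\,p(tv)p(v)-\be\,p(v)^2=0 .
\]
The coefficient of $v^2$ on the left is $\lambda^2f(t)$. Thus every root
of $f'$ is a root of $f$. By our first assumption the two monic quadratics
have the same set of roots, so $f=f'$. This completes the proof of Theorem
\ref{main}. \qed

\section{Semisimplicity}

In this section $K$ is algebraically closed of characteristic zero, and
$A=A_\eta=A(1+\eta,-\eta,1)$ with $\eta\neq0,1$. For $b\in K$ put
\[
S_b=\{n\geq1\mid(\eta^n-1)b=n\}.
\]

\subsection{}\label{verma}
Let $w$ and $e$ be as in \ref{ore}, and set $h=du-\eta ud+e$. Then $h$
commutes with $w$, and
\[
dh=(h+1)d,\quad hu=u(h+1),\quad
(1-\eta)ud=h-w,\quad(1-\eta)du=h+1-\eta w .
\]
So if $m$ is an element of an $A$-module and $dm=0$, then $hm=wm$ and
\begin{equation}\label{down}
(1-\eta)\,du^nm=u^{n-1}\bigl(n-(\eta^n-1)w\bigr)m\qquad(n\geq1).
\end{equation}

The Verma module of highest weight $b-e$ is $V_b=A/(Ad+A(w-b))$. By Lemma
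\ref{ore} it has a basis $v_i=u^iv_0$, $i\geq0$. The eigenvalues in
$hv_i=(b+i)v_i$ are distinct, so every submodule is spanned by some of the
$v_i$. By \eqref{down}, the nonzero proper submodules are therefore the
spaces $\operatorname{span}\{v_i\mid i\geq n\}$ with $n\in S_b$. In
particular they form a chain, and $V_b$ has length $1+|S_b|$.

\subsection{}\label{ss}
The next result is \cite[Theorem 5.4]{CM}.

\begin{thm}
The following are equivalent:
\begin{itemize}
\item[i)] every finite dimensional $A_\eta$-module is semisimple;
\item[ii)] every Verma module has length at most $2$;
\item[iii)] there are no positive integers $m\neq n$ with
$\eta^m\neq1\neq\eta^n$ and $n(\eta^m-1)=m(\eta^n-1)$.
\end{itemize}
\end{thm}

\begin{proof}
Conditions ii) and iii) both say that $|S_b|\leq1$ for all $b$. If this
fails, some $V_b$ has a finite dimensional quotient which is uniserial and
not simple, so i) fails.

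Now assume that $|S_b|\leq1$ for all $b$, so that nonzero finite
dimensional quotients of Verma modules are simple. Let $M$ be finite
dimensional, and let $M(a,b)$ be the generalized eigenspace on which $h,w$
have eigenvalues $a,b$. Then $d$ maps $M(a,b)$ to $M(a-1,\eta^{-1}b)$ and
$u$ maps it to $M(a+1,\eta b)$. Hence $d^NM=u^NM=0$ for some $N$.

The subspace $\Ker d$ of $M$ is stable under $w$. By \eqref{down},
\[
0=(1-\eta)^Nd^Nu^N=\prod_{n=1}^N\bigl(n-(\eta^n-1)w\bigr)
\quad\text{on }\Ker d .
\]
By hypothesis this nonzero polynomial in $w$ has no repeated root. Thus
$\Ker d$ is spanned by eigenvectors of $w$. Each of them generates a
quotient of a Verma module, so $L=A\cdot\Ker d$ is semisimple.

Suppose that $L\neq M$. Then $M/L$ contains an eigenvector of $w$ which is
killed by $d$. Let $b$ be its eigenvalue. It generates a finite
dimensional quotient of $V_b$, so there is some $n\in S_b$. Lift it to
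$m\in M(b,b)$. As $m\notin L$, there is a largest $j\geq1$ with
$d^jm\neq0$. The vector $d^jm$ lies in $M(b-j,\eta^{-j}b)$ and in
$\Ker d$, where $h=w$. Hence $a=b-j$ equals $\eta^{-j}b$, and
\[
\eta^ja=a+j,\qquad \eta^{j+n}a=\eta^nb=b+n=a+j+n .
\]
So $S_a$ contains both $j$ and $j+n$, a contradiction.
\end{proof}

\begin{cor}[{\cite[5.5]{CM}}]
If $\eta\neq1$ is a root of unity, or if $K=\mathbb C$ and
$|\eta|=1\neq\eta$, then every finite dimensional $A_\eta$-module is
semisimple.
\end{cor}

\begin{proof}
In both cases we may regard $\eta$ as a complex number of modulus one. If
$\eta^n\neq1$, then $n/(\eta^n-1)$ has real part $-n/2$. These numbers are
therefore distinct, which is condition iii).
\end{proof}

\section{Concluding Remarks}

\subsection{}
Both theorems, apart from the wider range of fields in \ref{main}, belong
to Carvalho and Musson, and several ingredients of section 2 come from
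their paper. They use the map $\Phi$ in type (c). They also show, by other
means, that $w$ is preserved up to a scalar in type (a) and, in
characteristic zero, in type (d). When $\eta$ is a root of unity they
compare the action of a central power of $w$ on simple modules of
dimensions one and two. Working with $\nu$ instead is what allows
\ref{ad} to treat both types and all characteristics together.

Presentations of down-up algebras as iterated Ore extensions appear in
\cite{KMP} and \cite{J}; for the consequence about units see also
\cite{CL}. Chouhy and Solotar \cite{CS} use an argument akin to Lemma
\ref{kill} when $\be=0$, mapping onto a domain in order to force an
element to vanish.

\subsection{}
The representation $\pi$ of \ref{bc} is a family of extensions between
one-dimensional modules. It is a concrete substitute for the bimodule
$P/P^2$, $P=\Ker\Phi$, used in \cite[4.9]{CM} for type (c). Bichon and
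Nguyen \cite{BN} have recently applied eigenvalues on such bimodules, and
eigenvalues of a canonical automorphism, to other isomorphism problems.
With $\pi$ there is no bimodule structure to determine, and type (b) and
repeated roots need no separate treatment.

\subsection{}
The proof of Theorem \ref{ss} in \cite{CM} analyses extensions of simple
modules by methods of D. Jordan, who is also credited there with the
equivalence of i) and iii). Our argument follows the familiar highest
weight pattern for $\mathfrak{sl}_2$. The polynomial without repeated
roots takes the place of the study of self-extensions, and neither duality
nor a prior classification of the simple modules is needed.

\end{document}
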